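# Thick subcategories without projectives, and a counterexample over a ramified regular ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and Stevenson matched thick subcategories of an exact category with thick subcategories of its bounded derived category, provided that they contain the projectives. For modules over a commutative noetherian ring, and for coherent sheaves, we replace this proviso by a weaker condition imposed only at singular or ramified points. In particular, no condition is needed on an equicharacteristic or unramified regular scheme. Ramification is a real obstruction: the unrestricted correspondence fails over a regular local ring of mixed characteristic.

## 1. Introduction

Subcategories are strictly full and additive. A subcategory of an exact category is *thick* if it is closed under direct summands and has the two-out-of-three property for short exact sequences.

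### Previous results

Let $\mathcal A$ be an exact category with enough projectives. Krause and Stevenson [KS, Theorem 1] proved that $\mathcal D\mapsto\mathcal D\cap\mathcal A$ is a bijection between the thick subcategories of $D^b(\mathcal A)$ and of $\mathcal A$ that contain all projectives. Its inverse is $\mathcal C\mapsto D^b(\mathcal C)$. They note that the projectives may be replaced by any thick subcategory of which every object is an admissible quotient. The theorem is still used with the hypothesis on projectives; see [KMOT].

Without this hypothesis, the derived side is well understood on regular schemes, by Hopkins, Neeman and Thomason [N, Th]. The abelian side leads to the question, studied by Takahashi [T1, T2], of when a thick subcategory of $\operatorname{mod}R$ is Serre. For an isolated singularity $(R,\mathfrak m,k)$, the paper [T1] describes the thick closure of $\{k,M\}$ by its support under extra assumptions: $M$ is locally free on the punctured spectrum, or $\dim R\le2$, or $R$ has prime characteristic and $M$ is Cohen–Macaulay. Further partial answers are in [T2]. Schoutens [S] proved that $R$ and the modules $R/\mathfrak p$, for $\mathfrak p$ singular, generate $\operatorname{mod}R$ as a thick subcategory, and [KS] extends this to schemes.

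### New results

Let $X$ be a separated noetherian scheme with an ample family of line bundles, and let $\mathcal L$ be the group of line bundles generated by the family. Write $D^b(X)=D^b(\operatorname{coh}X)$. A subcategory is *stable* if it is closed under tensoring with $\mathcal L$. For $X=\operatorname{Spec}R$ we take $\mathcal L=\{\mathcal O_X\}$, so every subcategory is stable.

Let $\operatorname{coh}_W$ be the category of coherent sheaves supported in $W$. Let $\mathcal O_{\bar x}$ be the structure sheaf of the reduced closure $\bar x$ of a point $x$.

Call a noetherian local ring *good* if its completion is $V[[x_1,\dots,x_d]]$, with $V$ a field or a complete discrete valuation ring. By Cohen's theorem, equicharacteristic and unramified regular local rings are good. A point of $X$ is *good* if its local ring is, and *bad* otherwise. Over a field, the bad points are exactly the singular points.

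A subcategory $\mathcal S$ of $\operatorname{coh}X$ or $D^b(X)$ *generates at* $x$ if, for every $G\in\operatorname{coh}_{\operatorname{Supp}\mathcal S}$, the stalk $G_x$ is a quotient of $F_x$ for some sheaf $F\in\mathcal S$. Call $\mathcal S$ *admissible* if, for every **bad** point $x\in\operatorname{Supp}\mathcal S$, either $\mathcal S$ generates at $x$ or $\mathcal O_{\bar x}\in\mathcal S$.

**Theorem A.** *The map $\mathcal D\mapsto\mathcal D\cap\operatorname{coh}X$ is a bijection from the admissible stable thick subcategories of $D^b(X)$ to those of $\operatorname{coh}X$. For each such $\mathcal C\subseteq\operatorname{coh}X$, the functor $D^b(\mathcal C)\to D^b(X)$ is fully faithful, and the inverse bijection is $\mathcal C\mapsto D^b(\mathcal C)$.*

A subcategory containing $\mathcal O_X$ generates at every point. So Theorem A contains the Krause–Stevenson bijection for $\operatorname{mod}R$ and $\operatorname{coh}X$.

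**Corollary B.**

1. *If a stable thick subcategory $\mathcal C\subseteq\operatorname{coh}X$ contains $\mathcal O_{\bar x}$ for every bad $x\in\operatorname{Supp}\mathcal C$, then $\mathcal C=\operatorname{coh}_{\operatorname{Supp}\mathcal C}$.*
2. *If every point of $X$ is good, restriction is a bijection between all stable thick subcategories of $D^b(X)$ and of $\operatorname{coh}X$. In particular, every thick subcategory of $\operatorname{mod}R$ is Serre if $R$ is a regular ring containing a field, a smooth $\mathbb Z$-algebra, or an unramified regular local ring.*
3. *If a local ring $R$ contains a field and has an isolated singularity, every thick subcategory of $\operatorname{mod}R$ containing the residue field is Serre.*

For schemes over a field, part 1 allows any sheaf of full support to replace the structure sheaf in Schoutens' theorem. Some affine cases of Corollary B, notably in prime characteristic or small dimension, overlap with [T1, T2], and we claim no novelty for those.

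"Good" cannot be replaced by "regular":

**Theorem C.** *Let $(R,\mathfrak m,k)$ be a regular local ring with a regular system of parameters $x_1,\dots,x_{21},z_1,\dots,z_{21}$ such that $2=\sum x_iz_i$. An example is $\mathbb Z_2[[x,z]]/(2-\sum x_iz_i)$.*

*Then $\operatorname{mod}R$ has a nonzero thick subcategory that is annihilated by a fixed power of $\mathfrak m$ and does not contain $k$. It is not the restriction of any thick subcategory of $D^b(\operatorname{mod}R)$. Moreover, $\operatorname{mod}R[[t]]$ has a thick subcategory that contains the residue field and is not Serre.*

Section 6 shows that some condition is also needed at singular points. We do not decide whether Theorem C has an analogue in odd residue characteristic.

## 2. Preliminaries

Let $\mathcal C$ be a thick subcategory of an essentially small, idempotent complete exact category $\mathcal A$. Consider the maps
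$$\theta^n:\operatorname{Ext}^n_{\mathcal C}(F,G)\to\operatorname{Ext}^n_{\mathcal A}(F,G),\qquad F,G\in\mathcal C.$$
They are bijective for $n\le1$. Call $\mathcal C$ *homological* if they are all bijective. The following lemma is standard.

**Lemma 2.1.**

(a) *Let $n\geq1$ and suppose $\theta^m$ is bijective for all $m<n$. Then $\theta^n$ is injective. A class lies in its image if and only if it is killed by pushout along an inflation in $\mathcal C$, if and only if it is killed by pullback along a deflation in $\mathcal C$.*

(b) *If $\mathcal C$ is homological, then $D^b(\mathcal C)$ embeds as a thick subcategory of $D^b(\mathcal A)$, and $D^b(\mathcal C)\cap\mathcal A=\mathcal C$.*

*Proof.* (a) Every Yoneda class in $\mathcal C$ of positive degree is killed by an inflation $G\to G'$ in $\mathcal C$. A class killed by such an inflation is the boundary of a class in $\operatorname{Ext}^{n-1}(F,G'/G)$. Compare the long exact sequences in $\mathcal C$ and $\mathcal A$. The argument for deflations is dual.

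(b) Full faithfulness follows by dévissage. The image is thick because the bounded derived category of an idempotent complete exact category is idempotent complete [BS]. Finally, as in [KS], a bounded complex in $\mathcal C$ that is isomorphic to an object of $\mathcal A$ can be shortened from both ends using two-out-of-three, until it is a single object of $\mathcal C$. ∎

We use four standard facts about $X$.

**(F1)** Let $E,E'\in D^b(X)$. Every morphism $E_x\to E'_x$ is the stalk of a morphism $E\to E'\otimes L$, for some $L\in\mathcal L$ and some trivialisation of $L_x$. A morphism with zero stalk at $x$ is killed by a section of some $L\in\mathcal L$ not vanishing at $x$.

Indeed, the affine opens $X_s$, for sections $s$ of bundles $L\in\mathcal L$, form a basis, and $\operatorname{Hom}_{X_s}(E,E')=\varinjlim_m\operatorname{Hom}_X(E,E'\otimes L^m)$.

**(F2)** Every closed set $Y$ is the common zero set of finitely many sections $s_i$ of bundles $L_i\in\mathcal L$. After taking powers, these annihilate any given sheaf in $\operatorname{coh}_Y$.

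**(F3)** Let $I$ be the ideal of a closed set $Y$. By Artin–Rees, for coherent $G$ and $m\gg0$, the map $G\to G/I^mG$ is injective on the subsheaf $\Gamma_YG$ of sections supported in $Y$.

Hence each class in $\operatorname{Ext}^n_X(G,T)$, with $n\ge1$ and $T\in\operatorname{coh}_Y$, is killed by a monomorphism $T\to T'$ in $\operatorname{coh}_Y$. It follows that, for specialisation-closed $W$, the category $\operatorname{coh}_W$ is homological, and $D^b(\operatorname{coh}_W)$ consists of the complexes supported in $W$.

**(F4)** Let $Z$ be specialisation-closed. A stable thick subcategory containing $\mathcal O_{\bar y}$ for all $y\in Z$ contains $\operatorname{coh}_Z$.

To see this, use noetherian induction and reduce to an $\mathcal O_{\bar y}$-module $G$. By (F1) there is a map $\mathcal O_{\bar y}^{\,r}\to G\otimes L$ that is invertible at $y$.

## 3. A local embedding lemma

An *iterated self-extension* of a module $M$ is a module with a finite filtration whose factors are isomorphic to $M$.

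**Lemma 3.1.** *Let $(R,\mathfrak m,k)$ be good, and let $M$ be a finitely generated module of depth zero. Every module of finite length embeds in an iterated self-extension of $M$.*

*Proof.* **Reduction to the complete case.** We claim that every iterated self-extension $N$ of $\hat M$ over $\hat R$ embeds in $\hat U$, for some iterated self-extension $U$ of $M$.

By induction and pushout, we may assume there is an exact sequence $0\to\hat U'\to N\to\hat M\to0$, with $U'$ an iterated self-extension of $M$. Choose an extension $0\to U'\to U''\to M^r\to0$ whose components generate $\operatorname{Ext}^1_R(M,U')$. Then $N$ is the pullback of $\hat U''$ along a map $\hat M\to\hat M^r$, so it embeds in $\hat U''\oplus\hat M$. This proves the claim.

Finite length submodules of $\hat U$ lie in $U$. So we may assume $R=V[[x_1,\dots,x_d]]$. Let $\pi$ be a uniformiser of $V$, or $\pi=0$ if $V$ is a field. Let $\mathcal E$ be the class of finite length modules that embed as required. It is closed under submodules and finite sums. Put $T_a=R/(\pi^a,x_1,\dots,x_d)$. Then $T_1=k\in\mathcal E$.

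**If $T_a\in\mathcal E$, then $\mathcal E$ contains every finite length module killed by $\pi^a$.** We use a variant of Grothendieck's principal parts. Put
$$R_t=R[y_1,\dots,y_d]/(y_1^t,\dots,y_d^t),$$
and let $\sigma:R\to R_t$ be the continuous $V$-algebra map with $\sigma(x_i)=x_i+y_i$. Let $J(N)$ be $R_t\otimes_RN$, regarded as an $R$-module through $\sigma$.

The functor $J$ is exact. The $(y)$-adic filtration shows that $J(N)$ is an iterated self-extension of $N$. Thus $\mathcal E$ contains
$$J(T_a)\cong R/(\pi^a,x_1^t,\dots,x_d^t)$$
for all $t$. These artinian rings are self-injective, so their finitely generated modules embed in finitely generated free modules. This proves the assertion, and settles the case where $V$ is a field.

**If $\pi\ne0$ and $T_a\in\mathcal E$, then $T_{2a}\in\mathcal E$.** Let $w$ generate a copy of $T_a$ in an iterated self-extension $N$ of $M$. Let $E$ be the injective hull of $k$, and let $e\in E$ generate a copy of $T_{2a}$. Choose $f:N\to E$ with $f(w)=\pi^ae$.

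Since $E$ is divisible, the module
$$\{(e',n)\in E\oplus N:\pi^ae'=f(n)\}$$
surjects onto $N$. Choose a finitely generated submodule $Q$ that contains $(e,w)$ and still surjects onto $N$. The kernel of $Q\to N$ has finite length and is killed by $\pi^a$, so it embeds in an iterated self-extension of $M$. Pushing out embeds $Q$ in an iterated self-extension of $M$. Finally, $(e,w)$ generates a copy of $T_{2a}$. ∎

## 4. Proof of Theorem A and Corollary B

**Proposition 4.1.** *Let $\mathcal S$ be a stable thick subcategory of $\operatorname{coh}X$ or of $D^b(X)$. Let $x\in\operatorname{Supp}\mathcal S$ be good, and put $Y=\bar x$ and $Z=Y\setminus\{x\}$. If $\operatorname{coh}_Z\subseteq\mathcal S$, then $\operatorname{coh}_Y\subseteq\mathcal S$. In the derived case it suffices that $x$ be regular.*

*Proof.* Using (F1) and (F2), choose sections $s_i$ of bundles $L_i\in\mathcal L$ with common zero set $Y$, whose germs generate $\mathfrak m_x$. Let $k$ be the residue field at $x$.

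The derived case is the usual Koszul argument. Let $K$ be the Koszul complex on the $s_i$, and take $E\in\mathcal S$ with $E_x\ne0$. Then $E\otimes K\in\mathcal S$ is supported in $Y$. By regularity, its stalk at $x$ is a nonzero sum of shifts of $k$. By (F1), some nonzero sum of shifts of $\mathcal O_{\bar x}$ maps to a twist of $E\otimes K$ with cone supported in $Z$. Hence $\mathcal O_{\bar x}\in\mathcal S$, and (F4) applies.

Now let $\mathcal S=\mathcal C\subseteq\operatorname{coh}X$.

**Step 1: some $F\in\mathcal C$ has depth zero at $x$.** Choose $F\in\mathcal C$ with $F_x\ne0$ of least depth $r$, and suppose $r>0$. Then $\Gamma_YF\in\operatorname{coh}_Z$, so we may replace $F$ by $F/\Gamma_YF$.

Now $(s_i):F\to\bigoplus F\otimes L_i$ is injective, and its cokernel $F'$ lies in $\mathcal C$. This map induces zero on $\operatorname{Ext}^r(k,F_x)\ne0$. Hence $\operatorname{Ext}^{r-1}(k,F'_x)\ne0$, contradicting minimality.

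**Step 2: every $T\in\operatorname{coh}_Y$ embeds in an object of $\mathcal C$.** By (F1), every iterated self-extension of $F_x$ is the stalk of an object of $\mathcal C$. Lemma 3.1 and (F1) therefore give a map $T\to G$, with $G\in\mathcal C$, whose kernel is supported in $Z$. By (F3), that kernel injects into a quotient $T'\in\operatorname{coh}_Z$ of $T$. Thus $T$ embeds in $G\oplus T'\in\mathcal C$.

**Step 3: an exact category that $\mathcal C$ cogenerates.** Let $\mathcal A$ consist of the coherent sheaves $G$ such that, for every $y\notin Y$, the stalk $G_y$ is a summand of the stalk of an object of $\mathcal C$. It contains $\mathcal C$ and $\operatorname{coh}_Y$. It is closed under summands and, by (F1), under extensions.

Let $G\in\mathcal A$. Being split injective on stalks is an open condition, and $X\setminus Y$ is quasi-compact. So (F1) gives a map $G\to F'$, with $F'\in\mathcal C$, that is split injective at every point outside $Y$. By (F3) and Step 2, there is a map $G\to F''$, with $F''\in\mathcal C$, that is injective on $\Gamma_YG$. The map $G\to F'\oplus F''$ is then injective, with cokernel in $\mathcal A$.

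Thus every object of $\mathcal A$ has an inflation into an object of $\mathcal C$. By Lemma 2.1, $\mathcal D=D^b(\mathcal C)$ is thick in $D^b(\mathcal A)$, and $\mathcal D\cap\mathcal A=\mathcal C$.

**Step 4: conclusion.** Let $T\in\operatorname{coh}_Y$ and $d=\dim\mathcal O_{X,x}$. Step 3 gives an exact sequence in $\mathcal A$
$$0\to T\to F^0\to\dots\to F^d\to G\to0,\qquad F^i\in\mathcal C.$$
Its class $\xi:G\to T[d+1]$ becomes invertible in $D^b(\mathcal A)/\mathcal D$.

The $\delta$-functors $\operatorname{Ext}^*_{\mathcal A}(G,-)$ and $\operatorname{Ext}^*_X(G,-)$ agree on $\operatorname{coh}_Y$. Indeed, they agree in degree zero, and by Artin–Rees every positive-degree class of either is killed by a monomorphism in $\operatorname{coh}_Y$.

The ring $\mathcal O_{X,x}$ has global dimension $d$, so $\xi_x=0$. By (F1), $\xi$ is killed by $s:T\to T\otimes L$, for a section $s$ not vanishing at $x$. The kernel and cokernel of this map lie in $\operatorname{coh}_Z\subseteq\mathcal C$, so it too becomes invertible in the quotient. Hence $T$ vanishes in the quotient, and $T\in\mathcal D\cap\mathcal A=\mathcal C$. ∎

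**Proof of Theorem A.** Let $\mathcal S$ be an admissible stable thick subcategory of either kind. Let $W$ be its support, and let $\mathcal C$ be the category of sheaves in $\mathcal S$. Let $Z\subseteq W$ be the set of points at which $\mathcal S$ does not generate. It is specialisation-closed.

We have $\operatorname{coh}_Z\subseteq\mathcal C$. Otherwise, by (F4), we can choose $x\in Z$ with $\mathcal O_{\bar x}\notin\mathcal C$ and $\bar x$ minimal. Admissibility forces $x$ to be good, and (F4) and Proposition 4.1 give a contradiction.

Choosing a map with maximal image, and using (F1), we also obtain:

$(*)$ *Every $G\in\operatorname{coh}_W$ receives a map from an object of $\mathcal C$ with cokernel in $\operatorname{coh}_Z$.*

In particular, $\operatorname{Supp}\mathcal C=W$, and $\mathcal C$ is admissible.

**The category $\mathcal C$ is homological.** We induct on $n$, using Lemma 2.1(a). Let $\xi\in\operatorname{Ext}^n_X(F,G)$, with $F,G\in\mathcal C$ and $n\ge2$.

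By (F3), $\xi$ is killed by an epimorphism onto $F$ in $\operatorname{coh}_W$. By $(*)$, it is therefore killed by a map $F'\to F$, with $F'\in\mathcal C$, whose cokernel $T$ lies in $\operatorname{coh}_Z$. The image $F_1$ of this map lies in $\mathcal C$.

The restriction of $\xi$ to $F_1$ is killed by a deflation in $\mathcal C$, hence also by an inflation $G\to G_1$ in $\mathcal C$. So the image of $\xi$ in $\operatorname{Ext}^n_X(F,G_1)$ comes from some $\eta\in\operatorname{Ext}^n_X(T,G_1)$.

Put $Y=\operatorname{Supp}T$. Choose sections $s_i$ that cut out $Y$ and annihilate $T$. By (F3), choose a map $G_1\to T'$, with $T'\in\operatorname{coh}_Y$, that is injective on $\Gamma_YG_1$ and kills $\eta$. Together these give a monomorphism
$$G_1\longrightarrow T'\oplus\bigoplus_i G_1\otimes L_i$$
between objects of $\mathcal C$ that kills $\eta$. By thickness it is an inflation in $\mathcal C$. Hence $\xi$ lies in the image of $\theta^n$.

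By Lemma 2.1(b), $D^b(\mathcal C)$ is thick in $D^b(X)$ and restricts to $\mathcal C$. It is stable and admissible.

**If $\mathcal S$ is a thick subcategory of $D^b(X)$, then $\mathcal S=D^b(\mathcal C)$.** Let $E\in\mathcal S$, and induct on its cohomological amplitude. Amplitude zero is clear.

Otherwise, shift $E$ so that its top cohomology is in degree zero. By (F3), represent it by a complex in $\operatorname{coh}_W$ concentrated in degrees $\le0$. Apply $(*)$ to $E^0$. This gives $F\to E$, with $F\in\mathcal C$, whose cone $E'$ has $H^0(E')\in\operatorname{coh}_Z$. Then $\tau_{<0}E'$ lies in $\mathcal S$ and has smaller amplitude than $E$. So $\tau_{<0}E'$, $E'$ and $E$ all lie in $D^b(\mathcal C)$. ∎

**Proof of Corollary B.** Part 1 follows from Proposition 4.1 and (F4) by noetherian induction. Part 2 follows from Theorem A and part 1. Part 3 is a special case of part 1. ∎

## 5. Proof of Theorem C

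Completion does not change the category of finite length modules. So we may assume $R=\Lambda[[x,z]]/(2-g)$, where $\Lambda$ is a Cohen ring of $k$ and $g=\sum x_iz_i$. Put
$$S=k[x],\qquad P=k[x,z]=\operatorname{gr}_{\mathfrak m}R,\qquad A=P/(g).$$
Subscripts on Hom and Ext denote internal degree, and $N(t)_d=N_{t+d}$.

We construct a graded $A$-module $M$ of finite length with no self-extensions of negative degree over $A$. It also carries an obstruction to lifting modulo $4$. This obstruction forces $g$ to annihilate the associated graded modules of its self-extensions over $R$. These two facts bound the Loewy length of all iterated self-extensions.

### 5.1. The lifting obstruction

Let $\tilde Q$ be a graded or multigraded polynomial ring over $\Lambda$, and put $Q=\tilde Q/2$. Let $f:N\to\Omega$ be a homogeneous map of graded $Q$-modules, with $N$ finitely generated. Shift $\Omega$ so that $f$ has degree zero. Call $f$ *realisable* if there is an exact sequence of graded $\tilde Q$-modules
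$$0\to\Omega\to Y\to N\to0$$
in which multiplication by $2$ on $Y$ is the composite $Y\to N\xrightarrow{f}\Omega\to Y$.

Lift the differentials of a free resolution of $N$ to $\tilde Q$, and write $\tilde\partial_1\tilde\partial_2=2\gamma$. Then $\gamma$ defines the usual obstruction class $o(N)\in\operatorname{Ext}^2_Q(N,N)_0$. The standard change-of-rings exact sequence
$$\operatorname{Ext}^1_{\tilde Q}(N,\Omega)\to\operatorname{Hom}_Q(N,\Omega)\xrightarrow{f\mapsto f_*o(N)}\operatorname{Ext}^2_Q(N,\Omega)$$
says that $f$ is realisable if and only if $f_*o(N)=0$.

### 5.2. A module from the Fano plane

Let $U=\mathbb F_2^3$. Let $S'$ be the polynomial ring over $k$ in seven variables $x_v$, indexed by the nonzero $v\in U^*$. Define $\mathbb Z^7$-graded submodules $B'\subseteq\Omega'\subseteq U\otimes k[x_v^{\pm1}]$ by
$$\Omega'_\alpha=\Big(\bigcap_{\alpha_v\le0}\ker v\Big)\otimes kx^\alpha,\qquad B'=\bigoplus_{\alpha\in\mathbb N^7}\Omega'_\alpha .$$
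These are squarefree and straight modules in the sense of Yanagawa [Y]. Let $u':B'\to\Omega'$ be the inclusion.

Write $\varepsilon_v$ for the basis of $\mathbb Z^7$, and $\mathbf 1=\sum\varepsilon_v$. The module $B'$ has the following presentation.

- For each nonzero $p\in U$, there is a generator of degree $\beta_p=\sum_{v(p)=1}\varepsilon_v$.
- For each $v$, there is a relation $r_v$ of degree $\mathbf 1-\varepsilon_v$. It says that the three nonzero vectors of $\ker v$ sum to zero.

In each multidegree, this is the presentation of a subspace of $U$ by the points and lines of the Fano plane that it contains. The generators have total degree $4$, and the relations have total degree $6$.

**Lemma 5.1.**

(a) $\operatorname{Ext}^1_{S'}(B',\Omega')=0$.

(b) $u'_*o(B')\ne0$.

(c) $\operatorname{End}_{S'}(B')_j=S'_j$ *for all total degrees $j\le2$.*

*Proof.* The assertions are preserved by extension of scalars, so take $k=\mathbb F_2$.

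(a) Fix a multidegree $\alpha$. Put $U'=\bigcap_{\alpha_v<0}\ker v$ and $\Sigma=\{v:\alpha_v=0\}$. A cocycle of degree $\alpha$ assigns to $r_v$ a vector $w(v)\in U'$, and the function $q_w(v)=v(w(v))$ vanishes on $\Sigma$.

For each $p\ne0$, the relations $r_v$ with $v(p)=1$ sum to zero in degree $\mathbf 1$. Hence $\sum_{v(p)=1}w(v)=0$. Set $w(0)=\sum_{v\ne0}w(v)$. Then $w$ sums to zero on every affine plane, so $w:U^*\to U'$ is affine.

For $p\neq 0$ and $c\in U'$, put
$$w_{p,c}(v)=(1+v(p))c.$$
If $q_{w_{p,c}}$ vanishes on $\Sigma$, then $c$ defines an element of $\Omega'_{\alpha+\beta_p}$, and $w_{p,c}$ is its coboundary.

The function $q_w$ has degree at most two on $\mathbb F_2^3$, so its support has even size. Suppose $v_1\ne v_2$ lie in the support. Both are nonzero on $U'$, so some $c\in U'$ has $v_1(c)=v_2(c)=1$. Let $p$ span $\ker v_1\cap\ker v_2$. Then $q_{w_{p,c}}$ has support $\{v_1,v_2\}$, which misses $\Sigma$. Subtracting such coboundaries, we may assume $q_w=0$.

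Write $w(v)=w_0+\lambda(v)$ with $\lambda$ linear. Then $v(\lambda v)=v(w_0)$ for all $v$. Polarising shows that $\lambda$ is symmetric, so it is a symmetric tensor in $U'\otimes U'$. Over $\mathbb F_2$ such a tensor is a sum $\sum p_i\otimes p_i$ with $0\ne p_i\in U'$. It follows that $w_0=\sum p_i$, and hence $w=\sum w_{p_i,p_i}$. Each summand is a coboundary, since $q_{w_{p,p}}=0$.

(b) Suppose a multigraded extension $Y$ realises $u'$. For $\alpha\in\mathbb N^7$, the module $Y_\alpha$ is free over $\mathbb Z/4$ and reduces to $B'_\alpha$. For $0\le\alpha\le\mathbf 1$, the map $Y_\alpha\to Y_{\mathbf 1}$ is injective modulo $2$, hence split injective. So the points and lines of the Fano plane lift to summands of $(\mathbb Z/4)^3$, preserving incidence.

This is impossible, by the classical argument. Choose a basis in which four lifted points are spanned by $e_1,e_2,e_3$ and $e_1+e_2+e_3$. Incidence forces the other three to be spanned by $e_1+e_2$, $e_1+e_3$ and $e_2+e_3$. These must lie in a free summand of rank two, but their determinant is $2\ne0$.

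(c) A nonzero endomorphism of multidegree $\alpha$ has the form $\tau\otimes x^\alpha$, with $\tau\in\operatorname{End}U$. Consider multidegrees that are large in all coordinates except $v$. They show that $\alpha_v\ge-1$, and also:

- if $\alpha_v=0$, then $\tau(\ker v)\subseteq\ker v$;
- if $\alpha_v=-1$, then $\tau=c\otimes v$ with $v(c)=0$.

In the second case $v$ is unique, and $\alpha_{v'}\ge1$ for the four forms $v'$ with $v'(c)=1$. The total degree is then at least $3$.

So in total degree at most $2$ we have $\alpha\ge0$, and $\tau$ preserves at least five lines. Any five lines include four in general position. Hence $\tau$ is scalar. ∎

Identify $S$ with $S'^{\otimes3}$. Put
$$B=B'^{\otimes3},\qquad\Omega_0=\Omega'^{\otimes3},\qquad u_0=u'^{\otimes3}.$$
Shift the total gradings of $B$ and $\Omega_0$ equally, so that $B$ is generated in degree $0$, with relations in degree $2$. Each tensor factor is torsion-free, so $\operatorname{depth}B\ge3$. Put $\mathfrak E=\operatorname{Ext}^2_S(B,\Omega_0)$ and $\omega=u_{0*}o(B)\in\mathfrak E$.

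**Lemma 5.2.**

(a) $\operatorname{Ext}^1_S(B,\Omega_0)=0$, *and $\operatorname{End}_S(B)_j=S_j$ for $j\le2$.*

(b) *$h\omega\ne0$ for every nonzero $h\in S$ of degree at most $2$.*

(c) *Multiplication by $g$ is injective on $B[z]$, $\Omega_0[z]$, $\mathfrak E[z]$ and $\operatorname{Ext}^1_S(B,B)[z]$.*

*Proof.* Part (a) follows from Lemma 5.1 and the Künneth formula.

For (b), the multigrading reduces us to a monomial $h$. It misses one block of variables, say $h=h_1\otimes h_2\otimes1$. Tensoring lifted resolutions shows that $o(B)$ is the sum of the obstruction classes of the three factors. So $h\omega$ has the nonzero Künneth component $h_1u'\otimes h_2u'\otimes u'_*o(B')$.

For (c), every Künneth summand of cohomological degree at most two has a tensor factor that is a torsion-free Hom module. Some $x_i$ therefore acts injectively on that summand, as it does on $B$ and $\Omega_0$. Now consider leading coefficients in $z_i$. ∎

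### 5.3. A finite length module

The truncation below, and the proof of (M2), adapt Jelisiejew's frames [J] from ideals to modules.

**Proposition 5.3.** *There are a graded $A$-module $M$ of finite length greater than one, generated in degree zero, a graded $P$-module $\Omega$, and a degree-zero map $u:M\to\Omega$ such that:*

- **(M1)** *every endomorphism of $M$ of degree $j\le2$ is multiplication by an element of $P_j$;*
- **(M2)** *$\operatorname{Ext}^1_A(M,M)_j=0$ for $j<0$;*
- **(M3)** *$\operatorname{Ext}^1_P(M,\Omega)_j=0$ for $|j|\le4$;*
- **(M4)** *if $\varphi\ne0$ is a homogeneous endomorphism of $M$ of degree at most $2$, then $u\varphi$ is not realisable.*

*Proof.* Put
$$N=B[z]/gB[z],\qquad\Omega_1=\Omega_0[z]_g/\Omega_0[z].$$
Define $u_1:N\to\Omega_1$ by $b\mapsto u_0(b)/g$. Shift the grading of $\Omega_1$ so that $u_1$ has degree zero.

Choose $c$ so that finite graded free resolutions of $N$ over $P$, and of $B$ over $S$, have all their generators in degrees at most $c-4$. Put $\Omega=\Omega_1/(\Omega_1)_{>c}$. Replacing $\Omega_1$ by $\Omega$ does not change $\operatorname{Ext}^*_P(N,-)_j$ or $\operatorname{Ext}^*_S(B,-)_j$ for $j\le4$.

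The module $N$ is bigraded by $x$-degree and $z$-degree. Put $a=c+4$ and
$$J=(x)^{a+1}N+(z)^{a+1}N,\qquad M=N/J.$$
Thus $M_{i,j}=N_{i,j}$ for $i,j\le a$, and all other pieces vanish. We have $\operatorname{Hom}_P(J,\Omega)_j=0$ for $j\ge-4$. In particular, $u_1$ induces a map $u:M\to\Omega$.

**(M1).** For $j\le2$ we have
$$\operatorname{End}(M)_j\subseteq\operatorname{Hom}_S(B,M)_j=\operatorname{Hom}_S(B,N)_j,$$
since $B$ is presented in degrees at most $2$ and $a\ge4$. By Lemma 5.2(c), $\operatorname{Hom}_S(B,N)=\operatorname{End}_S(B)[z]/(g)$. Now apply Lemma 5.2(a).

**(M3).** Apply $\operatorname{Ext}^*_S(B,-)$ to
$$0\to\Omega_0[z]\to\Omega_0[z]_g\to\Omega_1\to0.\tag{1}$$
By Lemma 5.2(a) and (c), the module $\operatorname{Hom}_S(B,\Omega_1)$ is $g$-divisible, and $\operatorname{Ext}^1_S(B,\Omega_1)=0$. The sequence $0\to B[z]\xrightarrow{g}B[z]\to N\to0$ then gives $\operatorname{Ext}^1_P(N,\Omega_1)=0$. Hence, for $|j|\le4$,
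$$\operatorname{Ext}^1_P(M,\Omega)_j\subseteq\operatorname{Ext}^1_P(N,\Omega)_j=0.$$

**(M4).** By (M1), $\varphi$ is multiplication by some $h\in P_j$ with $j\le2$. Suppose $u\varphi$ is realisable. Restrict scalars to $\Lambda[x]$ and pull back along $B\to M$. This shows that $h\omega/g\in\mathfrak E[z]_g$ maps to zero in
$$\operatorname{Ext}^2_S(B,\Omega_1)_j=\operatorname{Ext}^2_S(B,\Omega)_j.$$
By (1) and Lemma 5.2(c), we get $h\omega\in g\,\mathfrak E[z]$.

Extend scalars to $\bar k$, and substitute $z=\Theta x$ for an alternating matrix $\Theta$. This kills $g$, so $h(x,\Theta x)\omega=0$. Lemma 5.2(b) gives $h(x,\Theta x)=0$.

Every point $(x,z)$ of the irreducible quadric $g=0$ with $x\ne0$ has this form: take $\Theta=zw^T-wz^T$, where $w\cdot x=1$. Thus $g$ divides $h$, and $\varphi=0$.

**(M2).** Let $F$ be the free $A$-module on the degree-zero part of $B$, and put $K=\ker(F\to M)$. It suffices to show that every $A$-linear map $\psi:K\to M$ of bidegree $(i,j)$ with $i+j<0$ vanishes. The module $K$ is generated by $F_{a+1,0}$, by $F_{0,a+1}$, and by the relations of $B$, which have bidegree $(2,0)$.

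The ideals $(x)$ and $(z)$ both have grade at least two on $N$. So elements $n_r\in N$ with $x_rn_s=x_sn_r$ for all $r,s$ have the form $n_r=x_rn$, for a unique $n$. The same holds for $z$. We deduce:

$(**)$ *Let $d\ge1$ and $i<0$. A $k$-linear map $\chi:F_{d,0}\to N_{d+i,j}$ is zero if $x_r\chi(x_sf)=x_s\chi(x_rf)$ for all $r,s$ and all $f\in F_{d-1,0}$.*

Indeed, $\chi(x_rf)=x_r\chi'(f)$ for a unique linear map $\chi'$ on $F_{d-1,0}$, which inherits the symmetry. Descend to $d=0$, where the target is zero. The analogue of $(**)$ holds for $z$.

Consider $\psi$ on $F_{a+1,0}$. It vanishes for degree reasons unless $0\le j\le a$, in which case $i<0$. If $i\le-2$, the symmetry in $(**)$ holds in $M_{a+2+i,j}=N_{a+2+i,j}$, so this restriction is zero.

Otherwise $(i,j)=(-1,0)$. For $f\in F_{a,0}$, the equation $gf=0$ gives
$$\sum_rz_r\psi(x_rf)=0\quad\text{in}\quad N_{a,1}=\Big(\bigoplus_rz_rB_a\Big)\Big/gB_{a-1}.$$
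So $\psi(x_rf)=x_r\chi(f)$ for a unique linear map $\chi:F_{a,0}\to B_{a-1}$. This map has the symmetry in $(**)$, so it vanishes.

The same argument, with $x$ and $z$ exchanged, shows that $\psi$ vanishes on $F_{0,a+1}$. Here we use $N_{1,a}=(\bigoplus_rx_rF_{0,a})/gF_{0,a-1}$, which holds because $B$ has no linear relations.

Finally, let $\rho\in K_{2,0}$. Again we may assume $0\le j\le a$ and $i<0$. Then $S_{a-1}\psi(\rho)=0$ in $M_{a+1+i,j}=N_{a+1+i,j}$. Since $(x)$ has positive grade on $N$, we get $\psi(\rho)=0$. ∎

### 5.4. The thick subcategory

Let $\mathcal W$ be the category of graded $P$-modules having a finite filtration with factors $M$, without shifts. Morphisms have degree zero.

By (M1), $\operatorname{End}(M)_0=k$. Ringel's simplification theorem [R, §1.2] says that the iterated self-extensions of an object whose endomorphism ring is a division ring are closed under kernels and cokernels. So $\mathcal W$ is closed under kernels, cokernels and summands. Every nonzero object of $\mathcal W$ is generated in degree zero and has the same top degree $\nu$ as $M$. Define
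$$\mathcal C=\{E\in\operatorname{mod}R:\operatorname{gr}_{\mathfrak m}E\in\mathcal W\}.$$

Since $R/2=k[[x,z]]/(g)$, we may regard $M$ as an $R$-module, and $M\in\mathcal C$. Every object of $\mathcal C$ is killed by $\mathfrak m^{\nu+1}$ and has length divisible by that of $M$. In particular, $k\notin\mathcal C$.

The next lemma is where ramification enters.

**Lemma 5.4.** *Let $E$ be an $R$-module of finite length, with a finite descending filtration by submodules $E^d$, $d\in\mathbb Z$, such that $\mathfrak mE^d\subseteq E^{d+1}$. Suppose its associated graded module $G$ fits into an exact sequence*
$$0\to G'(-s)\to G\to G''\to0,\qquad G',G''\in\mathcal W,\quad 0\le s\le2.$$
*Then $gG=0$.*

*Proof.* Choose graded submodules $0=G^{(0)}\subset\dots\subset G^{(r)}=G$ with factors $G^{(l)}/G^{(l-1)}=M(-e_l)$, where $2\ge e_1\ge\dots\ge e_r\ge0$.

Suppose $gG\ne0$. Take $i$ least with $gG^{(i)}\ne0$, and then $h$ least with $gG^{(i)}\subseteq G^{(h)}$. Multiplication by $g$ induces a nonzero map from the $i$-th factor to the $h$-th factor. This is an endomorphism $\varphi$ of $M$ of degree $2+e_i-e_h$. Since $h<i$, the degree is at most $2$.

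Put $\Xi=\Omega(-e_h)$. By (M3),
$$\operatorname{Ext}^1_P(M(-e_l),\Xi(t))_0=0\qquad\text{for all }l\text{ and }t=0,1,2.\tag{2}$$
By the case $t=0$, the map $u$ on the $h$-th factor extends to $G/G^{(h-1)}$. Let $v:G\to\Xi$ be the resulting map.

Consider the graded $\Lambda[x,z]$-modules
$$H=\bigoplus_dE^d/E^{d+3}\ \supseteq\ H'=\bigoplus_dE^{d+1}/E^{d+3}\ \supseteq\ H''=\bigoplus_dE^{d+2}/E^{d+3},$$
where the variables raise $d$ by one. We have $H/H'=G$, $H'/H''=G(1)$ and $H''=G(2)$. Because $2=g$ in $R$, we have $2H'=0$, and multiplication by $2$ on $H$ is the composite
$$H\to G\xrightarrow{g}G(2)=H''.$$

By (2) with $t=1$, the map $v:H''\to\Xi(2)$ extends to the $P$-module $H'$. Push out $H$ along this extension. We obtain an exact sequence
$$0\to\Xi(2)\to Y\to G\to0$$
in which $2$ acts as $vg$.

The map $vg$ vanishes on $G^{(i-1)}$, so the preimage of $G^{(i-1)}$ in $Y$ is a $P$-module. By (2) with $t=2$, the sequence splits over $G^{(i-1)}$. Divide the preimage of $G^{(i)}$ by the image of a splitting. The resulting extension realises $u\varphi$, contradicting (M4). ∎

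**The category $\mathcal C$ is closed under extensions.** Let $0\to E'\to E\to E''\to0$ be exact, with $E',E''\in\mathcal C$. Put $G'=\operatorname{gr}_{\mathfrak m}E'$ and $G''=\operatorname{gr}_{\mathfrak m}E''$. By Lemma 5.4, both are killed by $g$.

Set $\mathfrak m^d=R$ for $d\le0$. Choose $s\ge0$ least such that
$$\mathfrak m^dE\cap E'\subseteq\mathfrak m^{d-s}E'\qquad\text{for all }d.$$
Such an $s$ exists because $E$ has finite length. Filter $E$ by $E^d=\mathfrak m^dE+\mathfrak m^{d-s}E'$. Then $E^d\cap E'=\mathfrak m^{d-s}E'$, so the associated graded module fits into an exact sequence
$$0\to G'(-s)\to G\to G''\to0.\tag{3}$$
If $s=0$, this shows that $E\in\mathcal C$.

Suppose $s\ge1$. Then $gG=0$. For $s\le2$ this is Lemma 5.4. For $s\ge3$, multiplication by $g$ factors through a map $G''\to G'$ of negative degree $2-s$, which must vanish.

So (3) is a sequence of $A$-modules. It splits, by (M2) and dévissage. Hence the submodule generated by $G_0$ meets $G'(-s)$ trivially. The degree-$d$ part of that submodule is the image of $\mathfrak m^dE$. Therefore
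$$\mathfrak m^dE\cap E'\subseteq E^{d+1}\cap E'=\mathfrak m^{d-(s-1)}E',$$
contradicting the minimality of $s$.

**The category $\mathcal C$ is thick.** It is closed under summands because $\operatorname{gr}_{\mathfrak m}$ is additive. Let $f:E\to E'$ be a map in $\mathcal C$.

Suppose $f$ is surjective. With the induced filtration, $\ker f$ has associated graded module $\ker(\operatorname{gr}f)\in\mathcal W$. This module is generated in degree zero, so the induced filtration is the $\mathfrak m$-adic one. Thus $\ker f\in\mathcal C$.

Suppose $f$ is injective. In degree $\nu$, the map $\operatorname{gr}f$ is the restriction of $f$ to $\mathfrak m^\nu E$. So $\ker(\operatorname{gr}f)\in\mathcal W$ vanishes in degree $\nu$, and is therefore zero. It follows that $\operatorname{gr}_{\mathfrak m}(\operatorname{coker}f)=\operatorname{coker}(\operatorname{gr}f)\in\mathcal W$. Thus $\operatorname{coker}f\in\mathcal C$.

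**End of the proof.** By the derived case of Proposition 4.1, every thick subcategory of $D^b(\operatorname{mod}R)$ containing $M$ contains $k$. So $\mathcal C$ is not a restriction.

Finally, let $R'=R[[t]]$ and $\mathfrak p=(x,z)R'$. The ring $R'_{\mathfrak p}$ also satisfies the hypothesis of Theorem C. Let $\mathcal C'$ be the subcategory constructed above for this ring. Then
$$\{E\in\operatorname{mod}R':E_{\mathfrak p}\in\mathcal C'\}$$
is thick and contains the residue field of $R'$. It contains a module having $\mathfrak p$ as an associated prime, but it does not contain $R'/\mathfrak p$. So it is not Serre. ∎

## 6. A condition is needed at singular points

Let $R=k[x,y]/(x^2,y^2)$, with $\operatorname{char}k\ne2$. Let $\mathcal C$ consist of the finitely generated modules isomorphic to $V\otimes_k k[x]/(x^2)$, with $y$ acting as $x\theta$ for a unipotent operator $\theta$ on $V$.

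This category is thick. In a short exact sequence with two terms in $\mathcal C$, all three terms are free over the self-injective ring $k[x]/(x^2)$. The sequence splits over that ring, so $y$ acts on the middle term as $\alpha+x\theta$, with $\alpha$ and $\theta$ block triangular.

If the middle term lies in $\mathcal C$, then so do the outer terms. The same argument handles summands. If the outer terms lie in $\mathcal C$, then $\alpha$ has only a corner block $\alpha_{12}$, and $y^2=0$ gives $\theta_{11}\alpha_{12}+\alpha_{12}\theta_{22}=0$. The diagonal blocks of $\theta$ are unipotent and $2\ne0$, so $\alpha_{12}=0$.

The category $\mathcal C$ contains $E=R/(x-y)$ but not $R$. Both cohomology modules of the cone of $x-y:R\to R$ are isomorphic to $E$. Since $x-y$ is nilpotent, every thick subcategory of $D^b(\operatorname{mod}R)$ containing this cone contains $R$. Hence $\mathcal C$ is not the restriction of a thick subcategory of $D^b(\operatorname{mod}R)$.
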